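\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hyp}[definition]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dA}{\partial_t^A}
\newcommand{\eps}{\varepsilon}

\title{Viscosity Solutions to Path-Dependent Hamilton-Jacobi-Bellman Equations in Every Separable Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the value functional of an optimal control problem for a path-dependent evolution equation is the unique viscosity solution of its Hamilton-Jacobi-Bellman equation in every separable Banach space, $L^1$ and $C(K)$ included, and for every $C_0$ semigroup. No smoothness of the norm, dissipativity, compactness or $B$-continuity is assumed. The controls may be unbounded, and comparison holds between semicontinuous sub- and supersolutions. We also show that the standard notion of solution has to be changed: for every unbounded generator on a Hilbert space, the Crandall-Lions definition without $B$-continuity admits infinitely many bounded Lipschitz solutions with zero terminal data.
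\end{abstract}

\section{Introduction}

The viscosity theory of Hamilton-Jacobi equations in infinite dimensions has rested on the geometry of the state space from the start. Crandall and Lions \cite{CL1} assumed the Radon-Nikod\'ym property and a differentiable substitute for the norm, and Deville, Godefroy and Zizler \cite{DGZ} assumed a smooth bump function. Borwein and Zhu \cite{BZ} allowed Gateaux smooth norms. In return, the Hamiltonian has to be continuous in the gradient for a weak topology, which in control problems is a compactness condition on the velocities. When an unbounded generator $A$ is present, the standard theory \cite{CL4,LY,FGS} is set in a Hilbert space and takes $A$ dissipative. It also requires data and solutions to be $B$-continuous, that is, continuous for a weaker norm adapted to $A$. Tataru \cite{Ta} and Crandall and Lions \cite{CL6} avoided this last condition for dissipative operators by enlarging the class of test functions. Recently, Fuchs \cite{Fu} treated stationary equations on separable Banach spaces with $B$-continuous data and a convex Hamiltonian that does not depend on the state.

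For path-dependent equations with a finite dimensional state, see Lukoyanov \cite{Lu} and Gomoyunov and Plaksin \cite{GP}. Bayraktar and Keller \cite{BK} and Bayraktar, Gomoyunov and Keller \cite{BGK} worked with monotone coercive operators on a Hilbert space, for which the sets of trajectories are compact. Our starting point is the paper of Zhou \cite{Zh}. He characterized the value functional for contraction semigroups on a Hilbert space, with neither compactness nor $B$-continuity. Tang and Zhou \cite{TZ1,TZ2} carried his approach over to second order equations.

These results leave out natural state spaces such as $L^1$, for population and transport models, and $C(K)$, for reaction-diffusion equations. We therefore let $E$ be an arbitrary real separable Banach space and $A$ the generator of an arbitrary $C_0$ semigroup on $E$, and study
\begin{equation}\label{state}
\dot X(s)=AX(s)+F(X_s,u(s)),\quad s\in[t,T],\qquad X_t=\gamma_t\in\Lambda_t .
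\end{equation}
Here $\Lambda_t=C([0,t];E)$, $X_s$ is the restriction of $X$ to $[0,s]$, and $u$ takes values in a metric space $U$. The cost and the value functional are
\begin{equation}\label{value}
J(\gamma_t,u)=\int_t^Tq(X_\sigma,u(\sigma))\,d\sigma+\phi(X_T),\qquad V(\gamma_t)=\inf_uJ(\gamma_t,u).
\end{equation}
The path-dependent Hamilton-Jacobi-Bellman (PHJB) equation is
\begin{equation}\label{hjb}
\dA V(\gamma_t)+\HH(\gamma_t,\partial_xV(\gamma_t))=0\quad(t<T),\qquad V=\phi\ \text{ on }\Lambda_T,
\end{equation}
where $\dA V$ stands for $\partial_tV+\la A^*\partial_xV,\gamma_t(t)\ra$ and
\[
\HH(\gamma_t,p)=\inf_{u\in U}\big[\la p,F(\gamma_t,u)\ra+q(\gamma_t,u)\big],\qquad p\in E^*.
\]

Our main result is that, for Lipschitz data, $V$ is the unique viscosity solution of \eqref{hjb} with linear growth, whatever $E$ and $A$ are (Theorems \ref{comparison} and \ref{unique}). The velocity sets $F(\gamma_t,U)$ need not be compact in any topology, or even bounded. To our knowledge this is new also without path dependence (Theorem \ref{markov}). In this generality, the available tools have been tangency conditions along trajectories, as in \cite{CNV}, rather than the Hamilton-Jacobi equation.

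The difficulty is that each of the usual definitions fails, as we show in Section 5. If $A$ is unbounded, the definition of \cite{CL4,LY,FGS} loses uniqueness once $B$-continuity is dropped, even in a Hilbert space (Theorem \ref{nonunique}). Thus a change of test functions, as made in \cite{Ta,Zh,TZ1,TZ2}, was unavoidable. In $\ell^1$, Fr\'echet differentiable test functions are too few to give uniqueness. Gateaux differentiable ones are plentiful, but their gradients are only weak$^*$ continuous, while $\HH$ is only weak$^*$ upper semicontinuous. The value function can then violate the equation at a point where it is Gateaux differentiable. The supersolution inequality survives only as a lower limit, and this is too little for the usual doubling of variables.

Our proof uses two auxiliary functionals. First, every $C_0$ semigroup on $E$ is quasi-contractive for some equivalent Gateaux smooth norm (Lemma \ref{renorm}). This makes Zhou's gauge $\Upsilon$ available in every separable Banach space. The second functional (Lemma \ref{hopf}) is a strictly concave perturbation of the Hopf formula \cite{Ho}. Its time derivative is discontinuous, and the discontinuities cancel those of the Hamiltonian along its gradient, so the lower limit does no harm. Testing a supersolution with it gives a multidirectional mean value inequality in the spirit of Clarke and Ledyaev \cite{ClL}, and from this we build a control whose cost is at most the supersolution, up to a small error. The concavity of $\HH$ in $p$ is essential to this argument.

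Section 2 contains the estimates on the control problem and the two functionals. Section 3 defines viscosity solutions and proves existence, consistency and stability. Section 4 proves uniqueness, and Section 5 gives the counterexamples.

\section{Preliminary work}

We write $|\cdot|$ for the norms of $E$ and $E^*$, $S(t)=e^{tA}$, and $M=\sup_{0\le t\le T}|S(t)|\ge1$. Closed balls of $E^*$ are compact and metrizable in the weak$^*$ topology. Let $\Lambda=\bigcup_{t\in[0,T]}\Lambda_t$ and let $\|\cdot\|_0$ be the supremum norm. For $\gamma_t\in\Lambda$ and $s\in[t,T]$ put
\[
\bar\gamma_t(\sigma)=S((\sigma-t)^+)\gamma_t(\sigma\wedge t)\ \ (0\le\sigma\le T),\qquad
\gamma_{t,s}=\bar\gamma_t|_{[0,s]},\qquad m(\gamma_t)=1+\|\bar\gamma_t\|_0 .
\]
We use the metric $d_\infty(\gamma_t,\eta_s)=|t-s|+\|\bar\gamma_t-\bar\eta_s\|_0$ of \cite{Zh}. The map $\gamma_t\mapsto(t,\bar\gamma_t)$ is an isometry onto the closed set of pairs $(t,y)\in[0,T]\times\Lambda_T$ with $y(\sigma)=S(\sigma-t)y(t)$ for $\sigma>t$. Hence $\Lambda$ is complete and separable. So is the set of extensions of $\gamma_t$ up to time $r$,
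\[
\Lambda(\gamma_t,r)=\{\eta_s\in\Lambda:\ t\le s\le r,\ \eta_s|_{[0,t]}=\gamma_t\}.
\]
For a bounded Borel map $k:[t,T]\to E$, let $X=X^{\gamma_t,k}$ be the extension of $\gamma_t$ given by $X(s)=\bar\gamma_t(s)+\int_t^sS(s-\sigma)k(\sigma)d\sigma$. Then $s\mapsto X_s$ is continuous and, for $t\le s\le r\le T$,
\begin{equation}\label{mild}
\bar X_s(r)=\bar\gamma_t(r)+\int_t^sS(r-\sigma)k(\sigma)d\sigma,\qquad
\|\bar X_s-\bar\gamma_t\|_0\le M\int_t^s|k(\sigma)|d\sigma .
\end{equation}
Solutions of \eqref{state} are understood in this mild sense. The following assumption is in force in Sections 2--4. We denote by $0_t$ the zero path in $\Lambda_t$.

\begin{hyp}\label{hyp}
\begin{description}
\item[(i)] $F:\Lambda\times U\to E$ and $q:\Lambda\times U\to\R$ are continuous in the path for each $u$, and Borel in $u$ for each path.
\item[(ii)] There is $L>0$ such that $\phi$ is $L$-Lipschitz on $\Lambda_T$ and, for all $t$ and $u$, the maps $F(\cdot,u)$ and $q(\cdot,u)$ are $L$-Lipschitz on $(\Lambda_t,\|\cdot\|_0)$.
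\item[(iii)] For every $R>0$, $\ \inf_{t,u}\big[q(0_t,u)-R|F(0_t,u)|\big]>-\infty$.
\end{description}
\end{hyp}

Condition (iii) holds if $F(0_t,u)$ and $q(0_t,u)$ are bounded, as in \cite{Zh}. It also allows unbounded controls with a superlinear cost. Since (ii) compares only paths of equal length, pointwise delays are covered.

A control is admissible if it is Borel and $F(0_\sigma,u(\sigma))$, $q(0_\sigma,u(\sigma))$ are bounded in $\sigma$. In particular, step controls, which are constant on each of finitely many intervals, are admissible. We fix $u_0\in U$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{ham}
We have $|\HH(\gamma_t,p)-\HH(\eta_t,p)|\le L(1+|p|)\|\gamma_t-\eta_t\|_0$. For each $R>0$ there is $c_R\ge1$ such that, for $|p|,|p'|\le R$,
\[
|\HH(\gamma_t,p)|\le c_Rm(\gamma_t),\qquad |\HH(\gamma_t,p)-\HH(\gamma_t,p')|\le c_Rm(\gamma_t)|p-p'|,
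\]
and such that $|F(\gamma_t,u)|\le c_Rm(\gamma_t)$ whenever
\begin{equation}\label{better}
\la p,F(\gamma_t,u)\ra+q(\gamma_t,u)\le\la p,F(\gamma_t,u_0)\ra+q(\gamma_t,u_0).
\end{equation}
\end{lemma}

\begin{proof}
By (ii) and (iii), $q(\gamma_t,u)\ge(R+1)|F(\gamma_t,u)|-Cm(\gamma_t)$. So the left side of \eqref{better} is at least $|F(\gamma_t,u)|-Cm(\gamma_t)$. The right side is at most $Cm(\gamma_t)$. This gives the bounds on $\HH$ and $F$. The infimum defining $\HH(\gamma_t,p)$ may be restricted to those $u$ satisfying \eqref{better}, which gives the Lipschitz bound in $p$. The bound in the path follows from (ii).
\end{proof}

\begin{lemma}\label{control}
Equation \eqref{state} has a unique solution $X$ for each admissible $u$, and the following hold.
\begin{description}
\item[(i)] Let $C_0=L(1+T)e^{MLT}$. If $\eta\in\Lambda_T$ extends $\gamma_t$ and
\[
\Big|\eta(s)-\bar\gamma_t(s)-\int_t^sS(s-\sigma)F(\eta_\sigma,u(\sigma))d\sigma\Big|\le\beta\qquad(t\le s\le T),
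\]
then $J(\gamma_t,u)\le\int_t^Tq(\eta_\sigma,u(\sigma))d\sigma+\phi(\eta)+C_0\beta$.
\item[(ii)] Put $\Delta(s)=\sup_{t\le\sigma\le s}\|\bar X_\sigma-\bar\gamma_t\|_0$. For each $R>0$ there is $C_R$ such that
\begin{equation}\label{coercive}
\int_t^sq(X_\sigma,u(\sigma))d\sigma\ge R\Delta(s)-C_R(s-t)m(\gamma_t).
\end{equation}
\item[(iii)] There is $C_1$ such that $|V|\le C_1m$ and, for $t\le s\le T$,
\begin{gather}
V(\gamma_t)=\inf_u\Big[\int_t^sq(X_\sigma,u(\sigma))d\sigma+V(X_s)\Big],\label{dpp}\\
|V(\gamma_t)-V(\eta_s)|\le C_1\big[(s-t)m(\gamma_t)+\|\bar\gamma_t-\bar\eta_s\|_0\big].\label{lip}
\end{gather}
\end{description}
\end{lemma}

\begin{proof}
The contraction principle gives $X$. In (i), Gronwall's inequality yields $\|X_T-\eta\|_0\le\beta e^{MLT}$, and the claim follows. In the same way,
\begin{equation}\label{Jlip}
|J(\gamma_t,u)-J(\eta_t,u)|\le C\|\gamma_t-\eta_t\|_0 .
\end{equation}
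By \eqref{mild} and Gronwall's inequality,
\[
\Delta(s)\le C\int_t^s|F(0_\sigma,u(\sigma))|d\sigma+C(s-t)m(\gamma_t).
\]
Also $|q(X_\sigma,u)-q(0_\sigma,u)|\le L(m(\gamma_t)+\Delta(s))$ for $t\le\sigma\le s$. Together with Hypothesis \ref{hyp}(iii), these two bounds give \eqref{coercive}. For $u\equiv u_0$ they give
\begin{equation}\label{uzero}
\Delta(s)+\int_t^s|q(X_\sigma,u_0)|d\sigma\le C(s-t)m(\gamma_t).
\end{equation}
Taking $s=T$ and $R=L$, we obtain $|V|\le Cm$. Admissible controls can be concatenated, and $J(\gamma_t,u)=\int_t^sq\,d\sigma+J(X_s,u)$. Minimizing first over $u|_{[s,T]}$ proves \eqref{dpp}.

By \eqref{Jlip}, $|V(X_s)-V(\gamma_{t,s})|\le C\Delta(s)$. Insert this in \eqref{dpp}, and use \eqref{coercive} for the lower bound and \eqref{uzero} for the upper bound. We get $|V(\gamma_t)-V(\gamma_{t,s})|\le C(s-t)m(\gamma_t)$. One more application of \eqref{Jlip} gives \eqref{lip}.
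\end{proof}

We specify test functionals through the chain rule inequality that they satisfy.

\begin{definition}\label{test}
Let $t<r\le T$. A test functional on $\Lambda(\gamma_t,r)$ is a continuous real functional $\varphi$, given together with a locally bounded upper semicontinuous functional $\dA\varphi$ and a weak$^*$ continuous map $\partial_x\varphi$ into $E^*$, such that
\begin{equation}\label{ito}
\varphi(X_l)-\varphi(\eta_s)\le\int_s^l\big[\dA\varphi(X_\sigma)+\la\partial_x\varphi(X_\sigma),k(\sigma)\ra\big]d\sigma,\qquad X=X^{\eta_s,k},
\end{equation}
for all $\eta_s\in\Lambda(\gamma_t,r)$, all $l\in[s,r]$ and all bounded Borel $k$.
\end{definition}

The map $\partial_x\varphi$ is locally bounded, by the uniform boundedness principle. Sums of test functionals are test functionals, and so are series that converge, with their derivatives, uniformly on bounded sets. If $g$ is $C^1$ and nondecreasing in its second variable, then $g(s,\varphi(\eta_s))$ is a test functional, with the derivatives given by the usual chain rule. Indeed, by \eqref{ito}, $\varphi(X_l)$ equals the integral in \eqref{ito} minus a continuous nondecreasing function of $l$, so the chain rule for continuous functions of bounded variation applies.

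Fix a dense sequence $(x_i)_{i\ge1}$ in the unit ball of $E$, and set
\[
\Theta(\xi)=\sum_{i\ge1}2^{-i}\la\xi,x_i\ra^2,\qquad \xi\in E^*.
\]
This is a positive definite quadratic form. It satisfies $\Theta(\xi)\le|\xi|^2$ and is weak$^*$ continuous on bounded sets.

\begin{lemma}\label{renorm}
There are $\omega\ge0$ and an equivalent norm $|\cdot|_A$ on $E$ with $|S(t)x|_A\le e^{\omega t}|x|_A$ for $t\geq0$, such that $Q(x)=|x|_A^2$ has a subgradient $DQ(x)$ which is weak$^*$ continuous in $x$ and satisfies $|DQ(x)|\le C|x|$.
\end{lemma}

\begin{proof}
Choose $\omega$ so that $P(t)=e^{-\omega t}S(t)$ satisfies $|P(t)|\le Ce^{-t}$. Each $P(t)$ is a contraction for the equivalent norm $\sup_{\tau\ge0}|P(\tau)x|$. Let $N_0$ be its dual norm, and define
\[
N(\xi)^2=N_0(\xi)^2+\int_0^\infty\Theta(P(\tau)^*\xi)\,d\tau .
\]
The integrand is continuous in $\tau$, and positive at $\tau=0$ if $\xi\ne0$. So the integral is a positive definite quadratic form. It is bounded by $C|\xi|^2$ and is weak$^*$ continuous on bounded sets. Therefore $N^2$ is strictly convex, and $N$ is an equivalent norm with a weak$^*$ closed unit ball. It is thus the dual of an equivalent norm $|\cdot|_A$ on $E$. Neither term of $N^2$ increases when $\xi$ is replaced by $P(t)^*\xi$, so $P(t)$ is a contraction for $|\cdot|_A$.

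Now $Q(x)=\max_\xi[\la\xi,x\ra-N(\xi)^2/4]$. The maximizer $DQ(x)$ is unique, is a subgradient of $Q$, and has $N(DQ(x))=2|x|_A$. If $y_n\to x$, every weak$^*$ cluster point of $DQ(y_n)$ is a maximizer for $x$. This proves the continuity.
\end{proof}

We insert this norm in the gauge of \cite{Zh}. For $z_s\in\Lambda$ let
\[
b(z_s)=c_Ae^{-2\omega s}Q(z_s(s)),\qquad b^*(z_s)=\max_{\sigma\le s}b(z_s|_{[0,\sigma]}),\qquad \Upsilon=b^*+\frac{b^2}{b^*},
\]
where $c_A$ is so large that $b(z_s)\ge M^2|z_s(s)|^2$ on $\Lambda$. Set
\[
\partial_xb(z_s)=c_Ae^{-2\omega s}DQ(z_s(s)),\qquad \partial_x\Upsilon=\frac{2b}{b^*}\,\partial_xb,\qquad \dA b=\dA\Upsilon=0 .
\]
Where $b^*=0$ we put $\Upsilon=0$ and $\partial_x\Upsilon=0$.

\begin{lemma}\label{gauge}
Both $b$ and $\Upsilon$ are test functionals on every $\Lambda(\gamma_t,r)$, and there is $K\ge1$ with
\begin{equation}\label{K}
\|\bar z_s\|_0^2\le\Upsilon(z_s)\le K^2\|\bar z_s\|_0^2,\qquad |\partial_x\Upsilon|\le2K\Upsilon^{1/2},\qquad|\partial_xb|\le2Kb^{1/2}.
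\end{equation}
If $f$ is continuous and $Y=X^{\gamma'_t,f}$ for some $\gamma'_t\in\Lambda_t$, then $\varphi(\eta_s)=\Upsilon(\eta_s-Y_s)$ is a test functional on $\Lambda(\gamma_t,r)$ with
\[
\partial_x\varphi(\eta_s)=\partial_x\Upsilon(\eta_s-Y_s),\qquad \dA\varphi(\eta_s)=-\la\partial_x\varphi(\eta_s),f(s)\ra .
\]
\end{lemma}

\begin{proof}
The bounds follow from $b^*\le\Upsilon\le2b^*$, from $\|z_s\|_0\le\|\bar z_s\|_0\le M\|z_s\|_0$, and from Lemma \ref{renorm}. Both $b$ and $b^*$ are continuous functions of $(s,\bar z_s)$. The continuity requirements are therefore met where $b^*>0$, and by \eqref{K} also where $b^*=0$.

Let $Z=X^{z_s,k}$ and $s\le\sigma<\sigma'$. The subgradient inequality at $Z(\sigma')$ and Lemma \ref{renorm} give
\[
b(Z_{\sigma'})-b(Z_\sigma)\le\int_\sigma^{\sigma'}\la\partial_xb(Z_{\sigma'}),S(\sigma'-\tau)k(\tau)\ra d\tau .
\]
Sum over a partition of $[s,l]$ and let its mesh tend to zero. Dominated convergence gives \eqref{ito} for $b$. In particular $b$ and $b^*$ have bounded variation along $Z$, and on intervals where $b^*>0$,
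\[
d\Upsilon=\frac{2b}{b^*}\,db+\Big(1-\frac{b^2}{(b^*)^2}\Big)db^* .
\]
The measure $db^*$ is carried by $\{b=b^*\}$, so the last term vanishes. This gives \eqref{ito} for $\Upsilon$ on such intervals. The times at which $b^*=0$ form an initial interval, possibly empty, on which $\Upsilon$ and $\partial_x\Upsilon$ vanish. Hence \eqref{ito} holds in general, by continuity. For the last assertion, observe that $X^{\eta_s,k}-Y=X^{\eta_s-Y_s,k-f}$.
\end{proof}

For $t\le s$ we abbreviate $\Upsilon(\eta_s,\gamma_t)=\Upsilon(\eta_s-\gamma_{t,s})$, which corresponds to $f=0$. The next lemma is the Borwein-Preiss principle \cite{BP} in the time-ordered form used in \cite{Zh}.

\begin{lemma}\label{bp}
Let $f:\Lambda(\gamma_t,r)\to\R$ be upper semicontinuous and bounded above, and suppose that $\Gamma=\{f\ge f(\gamma_t)\}$ is bounded. For every $\eps>0$ there is $\hat\eta=\hat\eta_{\hat s}\in\Gamma$ with the following property. If $\hat s<r$, there is a test functional $g$ on $\Lambda(\hat\eta,r)$ such that $f-g$ attains its maximum over $\Lambda(\hat\eta,r)$ at $\hat\eta$, $\dA g=0$, and $|\partial_xg|\le\eps$ within distance $1$ of $\hat\eta$.
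\end{lemma}

\begin{proof}
Let $\alpha>0$ and $\eta^0=\gamma_t$. Given $\eta^0,\dots,\eta^i$, put $f_i=f-\alpha\sum_{j\le i}2^{-j}\Upsilon(\cdot,\eta^j)$ on $\Lambda(\eta^i,r)$. Choose $\eta^{i+1}\in\Lambda(\eta^i,r)$ with
\[
f_i(\eta^{i+1})\ge\max\{f_i(\eta^i),\ \sup f_i-8^{-i}\}.
\]
The numbers $v_i=f_i(\eta^i)$ satisfy $v_{i+1}=f_i(\eta^{i+1})\ge v_i$. So they have a finite limit $v\ge f(\gamma_t)$, and all $\eta^i$ lie in $\Gamma$. For $l>i$,
\begin{equation}\label{cauchy}
\alpha2^{-i-1}\Upsilon(\eta^l,\eta^{i+1})\le f_i(\eta^l)-v_l\le8^{-i}.
\end{equation}
The lengths of the paths $\eta^l$ are nondecreasing, so by \eqref{K} the sequence converges to a path $\hat\eta$ that extends all of them.

Put $g=\alpha\sum_{j\ge0}2^{-j}\Upsilon(\cdot,\eta^j)$. Since $f_i(\eta^l)\ge v_l$ for $l\ge i$, semicontinuity gives $f_i(\hat\eta)\ge v$ for all $i$. Hence $(f-g)(\hat\eta)\ge v$ and $\hat\eta\in\Gamma$. On $\Lambda(\hat\eta,r)$ we have $f-g\le f_i\le v+8^{-i}$ for all $i$, so $\hat\eta$ is a maximum point. Within distance $1$ of $\hat\eta$, \eqref{K} gives $|\partial_xg|\le4K^2\alpha(1+\operatorname{diam}\Gamma)$. This is at most $\eps$ for small $\alpha$.
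\end{proof}

We come to the second functional. Fix $\gamma_t$, $r\in(t,T]$, $G>0$ and $\eps>0$, and let $B_G=\{\xi\in E^*:|\xi|\le G\}$ carry the weak$^*$ topology. Put
\[
h(\sigma,\xi)=\HH(\gamma_{t,\sigma},S(r-\sigma)^*\xi),\qquad(\sigma,\xi)\in[t,r]\times B_G,
\]
and, for $\eta_s\in\Lambda(\gamma_t,r)$,
\begin{equation}\label{Phi}
\Phi(\eta_s)=\max_{\xi\in B_G}\Big[\int_t^sh(\sigma,\xi)d\sigma-\la\xi,\bar\eta_s(r)-\bar\gamma_t(r)\ra-\eps\Theta(\xi)\Big].
\end{equation}

\begin{lemma}\label{hopf}
The maximum in \eqref{Phi} is attained at a single point $\xi(\eta_s)$. The functional $\Phi$ is bounded below, vanishes at $\gamma_t$, and is a test functional with
\[
\dA\Phi(\eta_s)=h(s,\xi(\eta_s)),\qquad \partial_x\Phi(\eta_s)=-S(r-s)^*\xi(\eta_s).
\]
Moreover,
\begin{equation}\label{cancel}
\dA\Phi(\eta_s)-\HH(\eta_s,-\partial_x\Phi(\eta_s))\le L(1+MG)\|\bar\eta_s-\bar\gamma_t\|_0 .
\end{equation}
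\end{lemma}

\begin{proof}
The function $h$ is the infimum over $u$ of $\la\xi,S(r-\sigma)F(\gamma_{t,\sigma},u)\ra+q(\gamma_{t,\sigma},u)$. These functions are continuous on $[t,r]\times B_G$ and affine in $\xi$. So $h$ is jointly upper semicontinuous and concave in $\xi$. It is bounded by Lemma \ref{ham}. The bracket in \eqref{Phi} is then strictly concave in $\xi$ and, by Fatou's lemma, upper semicontinuous. It has exactly one maximizer.

The bracket is Lipschitz in $\eta_s$, uniformly in $\xi$. Hence $\Phi$ is Lipschitz, and if $\eta^n\to\eta_s$, then $\xi(\eta^n)$ is a maximizing sequence for $\eta_s$. By compactness and uniqueness, $\xi(\eta^n)\to\xi(\eta_s)$ weak$^*$. Thus $\partial_x\Phi$ is weak$^*$ continuous and $\dA\Phi$ is upper semicontinuous.

Let $X=X^{\eta_s,k}$ and $s\le\sigma<\sigma'\le r$. Using $\xi'=\xi(X_{\sigma'})$ as a competitor in the definition of $\Phi(X_\sigma)$, we obtain from \eqref{mild}
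\[
\Phi(X_{\sigma'})-\Phi(X_\sigma)\le\int_\sigma^{\sigma'}\big[h(\tau,\xi')-\la\xi',S(r-\tau)k(\tau)\ra\big]d\tau .
\]
Sum over a partition and let the mesh tend to zero. Fatou's lemma gives \eqref{ito}.

Clearly $\Phi(\gamma_t)=0$, and the choice $\xi=0$ bounds $\Phi$ below. The left side of \eqref{cancel} is $\HH(\gamma_{t,s},p)-\HH(\eta_s,p)$ with $p=S(r-s)^*\xi(\eta_s)$ and $|p|\le MG$. So \eqref{cancel} follows from Lemma \ref{ham}.
\end{proof}

\section{Viscosity solutions in Banach space: Existence theorem}

For a test functional $\varphi$ on $\Lambda(\gamma_t,r)$, write
\[
\LL^+\varphi=\dA\varphi+\HH(\cdot,\partial_x\varphi),\qquad \LL^-\varphi=\dA\varphi-\HH(\cdot,-\partial_x\varphi).
\]
Upper limits at $\gamma_t$ are taken over full neighborhoods of $\gamma_t$ in $\Lambda(\gamma_t,r)$, the point $\gamma_t$ included.

\begin{definition}\label{visc}
An upper semicontinuous $w:\Lambda\to\R$ is a viscosity subsolution of \eqref{hjb} if $w\le\phi$ on $\Lambda_T$ and
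\[
\limsup_{\eta\to\gamma_t}\LL^+\varphi(\eta)\ge0
\]
whenever $t<r\le T$, $\varphi$ is a test functional on $\Lambda(\gamma_t,r)$, and $w-\varphi$ attains its maximum over $\Lambda(\gamma_t,r)$ at $\gamma_t$.

A lower semicontinuous $w:\Lambda\to\R$ is a viscosity supersolution if $w\ge\phi$ on $\Lambda_T$ and
\[
\limsup_{\eta\to\gamma_t}\LL^-\varphi(\eta)\ge0
\]
whenever, for such $t$, $r$ and $\varphi$, the functional $w+\varphi$ attains its minimum over $\Lambda(\gamma_t,r)$ at $\gamma_t$. A viscosity solution has both properties.
\end{definition}

\begin{remark}
(i) The functional $\LL^+\varphi$ is upper semicontinuous, so the first inequality says simply that $\LL^+\varphi(\gamma_t)\ge0$. The limit in the second one follows Ishii's convention for discontinuous Hamiltonians \cite{Is}. It cannot be omitted (Remark \ref{ell1}).

(ii) In the setting of \cite{Zh}, the test functions used there are test functionals in our sense, and $\LL^\pm\varphi$ is continuous for them. Our class is larger, and we test only along extensions of $\gamma_t$. So our comparison theorem does not formally contain that of \cite{Zh}. Both notions single out the same solution $V$.
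\end{remark}

\begin{theorem}\label{exist}
The value functional $V$ is a viscosity solution of \eqref{hjb}.
\end{theorem}

\begin{proof}
By Lemma \ref{control}, $V$ is continuous, and $V=\phi$ on $\Lambda_T$.

Let $V-\varphi$ have its maximum at $\gamma_t$, and let $X$ correspond to a constant control $u$. By \eqref{dpp} and \eqref{ito}, for small $\tau>0$,
\[
0\le\int_t^{t+\tau}\big[\dA\varphi(X_\sigma)+\la\partial_x\varphi(X_\sigma),F(X_\sigma,u)\ra+q(X_\sigma,u)\big]d\sigma .
\]
The integrand is upper semicontinuous in $\sigma$, so its value at $\sigma=t$ is nonnegative. The infimum over $u$ gives $\LL^+\varphi(\gamma_t)\ge0$.

Let $V+\varphi$ have its minimum at $\gamma_t$, and suppose that $\LL^-\varphi\le-c<0$ on a neighborhood of $\gamma_t$. For $\eta$ in this neighborhood and all $u\in U$ we then have
\begin{equation}\label{allu}
\dA\varphi(\eta)+\la\partial_x\varphi(\eta),F(\eta,u)\ra\le q(\eta,u)-c .
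\end{equation}
By \eqref{dpp} there is a control with $\int_t^{t+\tau}q\,d\sigma+V(X_{t+\tau})\le V(\gamma_t)+\tau^2$. From \eqref{lip}, and \eqref{coercive} with $R=C_1+1$, we get $\Delta(t+\tau)\le C\tau m(\gamma_t)$. So for small $\tau$ the trajectory stays in the neighborhood up to time $t+\tau$. Now \eqref{ito} and \eqref{allu} give
\[
(V+\varphi)(X_{t+\tau})-(V+\varphi)(\gamma_t)\le\tau^2-c\tau<0,
\]
a contradiction.
\end{proof}

Call $w:\Lambda\to\R$ smooth if it comes with maps $\dA w$ and $\partial_xw$ on $\Lambda$ such that $w$ and $-w$ are test functionals, with opposite derivatives, on every $\Lambda(\gamma_t,T)$. A classical solution is a smooth $w$ that satisfies \eqref{hjb} at every point.

\begin{theorem}\label{consistent}
Every classical solution is a viscosity solution. A smooth viscosity solution $w$ is a classical solution if $\HH(\cdot,\partial_xw)$ is continuous.
\end{theorem}

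\begin{proof}
Let $w$ be classical, and let $w-\varphi$ have its maximum at $\gamma_t$. Apply \eqref{ito} to $\varphi$ and $-w$ with a constant $k\in E$, divide by $l-t$, and let $l\downarrow t$. This gives
\[
\dA w+\la\partial_xw,k\ra\le\dA\varphi+\la\partial_x\varphi,k\ra\quad\text{at }\gamma_t .
\]
As $k$ is arbitrary, $\partial_x\varphi=\partial_xw$ and $\dA\varphi\ge\dA w$ at $\gamma_t$. So $\LL^+\varphi(\gamma_t)\ge0$. The same argument for $-w$ gives the supersolution property. For the second assertion, take $\varphi=w$ and $\varphi=-w$ in Definition \ref{visc}.
\end{proof}

\begin{theorem}\label{stable}
Let $w_n$ be viscosity subsolutions (supersolutions) for data $(F_n,q_n,\phi_n)$ satisfying Hypothesis \ref{hyp}. If $(F_n,q_n,\phi_n,w_n)\to(F,q,\phi,w)$ uniformly, then $w$ is a viscosity subsolution (supersolution) for $(F,q,\phi)$.
\end{theorem}

\begin{proof}
Semicontinuity and the terminal inequality pass to the limit. Let $w-\varphi$ have its maximum over $\Lambda(\gamma_t,r)$ at $\gamma_t$, and put $\chi(\eta_s)=\Upsilon(\eta_s,\gamma_t)+(s-t)^2$. Apply Lemma \ref{bp} to $w_n-\varphi-\chi$ with $\eps=1/n$. On the corresponding set $\Gamma$ we have $\chi\le2\sup|w_n-w|$. So the points $\hat\eta^n$ given by the lemma converge to $\gamma_t$, and their lengths are less than $r$ for large $n$.

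Let $g_n$ be the perturbations, and let $\LL_n^+$ be formed with $(F_n,q_n)$. By Definition \ref{visc} there are $\eta^n\in\Lambda(\hat\eta^n,r)$ within distance $1/n$ of $\hat\eta^n$ such that $\LL_n^+(\varphi+\chi+g_n)(\eta^n)\ge-1/n$. At $\eta^n$, the derivatives of $\chi+g_n$ tend to zero in norm, and $\partial_x\varphi$ stays bounded. Lemma \ref{ham} and the convergence of the data give $\liminf_n\LL^+\varphi(\eta^n)\ge0$. For supersolutions, replace $w_n$, $w$, $\LL^+$ by $-w_n$, $-w$, $\LL^-$.
\end{proof}

\section{Viscosity solutions in Banach space: Uniqueness theorem}

\begin{theorem}\label{comparison}
Let $E$ be a separable Banach space, let $A$ generate a $C_0$ semigroup on $E$, and let Hypothesis \ref{hyp} hold. Let $W_1$ be a viscosity subsolution and $W_2$ a viscosity supersolution of \eqref{hjb} such that, for some $L_1>0$,
\[
W_1\le L_1m,\qquad W_2\ge-L_1m\qquad\text{on }\Lambda .
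\]
Then $W_1\le W_2$.
\end{theorem}

\begin{theorem}\label{unique}
For all $E$, $A$ and data as in Theorem \ref{comparison}, the value functional $V$ is the only viscosity solution $w$ of \eqref{hjb} for which $|w(\gamma_t)|/(1+\|\gamma_t\|_0)$ is bounded.
\end{theorem}

\begin{proof}
We have $1+\|\gamma_t\|_0\le m(\gamma_t)\le M(1+\|\gamma_t\|_0)$. By Theorem \ref{exist} and Lemma \ref{control}, $V$ is such a solution. Apply Theorem \ref{comparison} to the pairs $(w,V)$ and $(V,w)$.
\end{proof}

In the proof of Theorem \ref{comparison}, the viscosity inequalities enter only through the next lemma.

\begin{lemma}\label{reach}
Let $(w,\LL)$ be $(W_1,\LL^+)$ or $(-W_2,\LL^-)$. Let $\varphi$ be a test functional on $\Lambda(\gamma_t,r)$ such that $\partial_x\varphi$ is bounded, $\LL\varphi\le-c<0$, and $w-\varphi\le C-m$. Then $\gamma_t$ has an extension $\eta_r\in\Lambda_r$ with $(w-\varphi)(\eta_r)\ge(w-\varphi)(\gamma_t)$.
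\end{lemma}

\begin{proof}
Apply Lemma \ref{bp} to $f=w-\varphi$, and suppose that $\hat s<r$. The set $\Gamma$ is bounded and does not depend on $\eps$. So if $\eps$ is small enough, Lemma \ref{ham} gives $\LL(\varphi+g)\le-c/2$ near $\hat\eta$. This contradicts Definition \ref{visc}. Hence $\hat s=r$, and we take $\eta_r=\hat\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Fix $\gamma_t$ with $t<T$. We show that the infimum of $J(\gamma_t,u)$ over step controls lies between $W_1(\gamma_t)$ and $W_2(\gamma_t)$.

\medskip
\emph{Step 1. $W_1(\gamma_t)\le J(\gamma_t,u)$ for every step control $u$.}

Let $t=t_0<\dots<t_n=T$, let $u=a_j$ on $(t_j,t_{j+1})$, and let $X$ solve \eqref{state}. Define $\lambda$ by $\lambda'=-L(1+K\lambda)$ and $\lambda(T)=L+L_1+1$. For $\eps>0$ put
\[
\rho(\eta_s)=\big(\Upsilon(\eta_s-X_s)+\eps^2\big)^{1/2},\qquad
\varphi(\eta_s)=\lambda(s)\rho(\eta_s)-\int_t^sq(X_\sigma,u(\sigma))d\sigma-\eps(s-t).
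\]
By Lemma \ref{gauge}, $\varphi$ is a test functional on $\Lambda(\gamma',t_{j+1})$ for every $\gamma'\in\Lambda_{t_j}$. We have $\|\bar\eta_s-\bar X_s\|_0\le\rho$, $|\partial_x\varphi|\le K\lambda$, and
\[
\dA\varphi=\lambda'\rho-\la\partial_x\varphi,F(X_s,a_j)\ra-q(X_s,a_j)-\eps .
\]
Using $a_j$ as a competitor in the definition of $\HH$, we get
\[
\LL^+\varphi\le\lambda'\rho+L(1+K\lambda)\rho-\eps=-\eps .
\]
Since $\lambda\ge L_1+1$, also $W_1-\varphi\le C-m$. Applying Lemma \ref{reach} on the $n$ intervals in turn, we find $\eta_T\in\Lambda_T$ with
\begin{align*}
W_1(\gamma_t)-\lambda(t)\eps&\le(W_1-\varphi)(\eta_T)\\
&\le\phi(\eta_T)-L\|\eta_T-X_T\|_0+\int_t^Tq(X_\sigma,u(\sigma))d\sigma+\eps T\le J(\gamma_t,u)+\eps T .
\end{align*}
Now let $\eps\to0$.

\medskip
\emph{Step 2. A mean value inequality for $W_2$ on a short interval.}

With $C_0$ from Lemma \ref{control} and $c_R$ from Lemma \ref{ham}, set
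\[
G=MC_0+L_1+1,\qquad\mu=2L(1+MG),\qquad R=MG+K(2G+1),\qquad\kappa=Kc_R .
\]
In this step $\gamma_t$ is an arbitrary path and $m_0=m(\gamma_t)$. Let $r=t+\delta\le T$, where $\delta>0$, $\mu\delta\le1$ and $e^{-\kappa\delta}\ge1/2$. From now on, $C$ depends neither on $\delta$ nor on the path.

We claim that there are an extension $\eta_r\in\Lambda_r$ of $\gamma_t$ and a step control $u$ on $[t,r]$ such that
\begin{equation}\label{speed}
|F(\gamma_{t,\sigma},u(\sigma))|\le(c_R+1)m_0\qquad(t\le\sigma\le r)
\end{equation}
and
\begin{equation}\label{cell}
W_2(\eta_r)+\int_t^rq(\gamma_{t,\sigma},u(\sigma))d\sigma+G(|z|+x)\le W_2(\gamma_t)+C\delta^2m_0,
\end{equation}
where
\[
z=\eta_r(r)-\bar\gamma_t(r)-\int_t^rS(r-\sigma)F(\gamma_{t,\sigma},u(\sigma))d\sigma,\qquad
x=\big(\|\bar\eta_r-\bar\gamma_t\|_0-2\kappa\delta m_0\big)^+ .
\]

Let $\eps=\delta^2$, and let $\Phi$ be given by \eqref{Phi}. The function $\theta(a)=\frac12(a+\sqrt{a^2+\eps^2})$ satisfies $0<\theta'<1$ and $a^+\le\theta(a)\le a^++\eps$. On $\Lambda(\gamma_t,r)$ define
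\begin{gather*}
\rho(\eta_s)=\big(\Upsilon(\eta_s,\gamma_t)+\eps^2\big)^{1/2},\qquad
\zeta(\eta_s)=e^{-\kappa(s-t)}\rho(\eta_s)-\kappa m_0(s-t),\\
\lambda(s)=2G+\mu(r-s),\qquad\psi=\lambda(s)\theta(\zeta),\qquad
\varphi=\Phi+\psi-2\mu\kappa\delta m_0(s-t).
\end{gather*}
Then $\psi$ and $\varphi$ are test functionals, and
\[
\dA\psi=-\mu\theta(\zeta)-\kappa\lambda\theta'(\zeta)\big(m_0+e^{-\kappa(s-t)}\rho\big),\qquad
|\partial_x\psi|\le K\lambda\theta'(\zeta)e^{-\kappa(s-t)} .
\]
In particular $|\partial_x\Phi|$ and $|\partial_x\varphi|$ are at most $R$. Since $m(\eta_s)\le m_0+\rho$ and $\kappa=Kc_R$,
\[
\dA\psi+c_Rm(\eta_s)|\partial_x\psi|\le-\mu\theta(\zeta)\le-\mu\big(\tfrac12\rho-\kappa\delta m_0\big).
\]
By \eqref{cancel}, $\LL^-\Phi\le\mu\rho/2$. Lemma \ref{ham} therefore gives
\[
\LL^-\varphi\le\LL^-\Phi+\dA\psi+c_Rm(\eta_s)|\partial_x\psi|-2\mu\kappa\delta m_0\le-\mu\kappa\delta m_0<0 .
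\]
Furthermore, $\Phi$ is bounded below and
\begin{equation}\label{psi}
\psi(\eta_s)\ge2G\zeta^+\ge G\big(\|\bar\eta_s-\bar\gamma_t\|_0-2\kappa\delta m_0\big)^+ .
\end{equation}
As $G\ge L_1+1$, the functional $-W_2-\varphi+m$ is bounded above. So Lemma \ref{reach} gives an extension $\eta_r$ with $(W_2+\varphi)(\eta_r)\le(W_2+\varphi)(\gamma_t)$.

Here $\varphi(\gamma_t)\le C\eps$. Put $y=\eta_r(r)-\bar\gamma_t(r)$. Using \eqref{psi} and the bound $\Theta\le G^2$ on $B_G$, we obtain
\[
W_2(\eta_r)+\max_{\xi\in B_G}\Big[\int_t^rh(\sigma,\xi)d\sigma-\la\xi,y\ra\Big]+Gx\le W_2(\gamma_t)+C\delta^2m_0 .
\]
By Lemma \ref{dual} below, there is a step control satisfying \eqref{speed} for which $G|z|+\int_t^rq(\gamma_{t,\sigma},u(\sigma))d\sigma$ exceeds this maximum by at most $\delta^2$. This proves \eqref{cell}.

\medskip
\emph{Step 3. Construction of a control on $[t,T]$.}

Return to the fixed path $\gamma_t$. Let $n$ be large, $\delta=(T-t)/n$ and $r_j=t+j\delta$. Starting from $\eta^0=\gamma_t$, apply Step 2 on the intervals $[r_j,r_{j+1}]$ in turn. We obtain paths $\eta^j\in\Lambda_{r_j}$, each extending the previous one, a step control $u$ on $[t,T]$, and quantities $z_j$, $x_j$ for $0\le j<n$. Write
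\[
\eta=\eta^n,\qquad\mathcal E=\sum_{j<n}(|z_j|+x_j),\qquad m_*=e^{2\kappa T}\big(m(\gamma_t)+\mathcal E\big).
\]
Since $m(\eta^{j+1})\le(1+2\kappa\delta)m(\eta^j)+x_j$, we have $m(\eta^j)\le m_*$ for all $j$. For $\sigma\in[r_j,r_{j+1})$ let $\tilde\eta_\sigma$ be the restriction of $\bar\eta^j$ to $[0,\sigma]$. Then $\|\eta_\sigma-\tilde\eta_\sigma\|_0\le x_j+2\kappa\delta m_*$, and so
\begin{equation}\label{freeze}
\int_t^T\|\eta_\sigma-\tilde\eta_\sigma\|_0\,d\sigma\le C\delta m_* .
\end{equation}
Adding the inequalities \eqref{cell} and using $\phi(\eta)\le W_2(\eta)$, we get
\begin{equation}\label{budget}
\phi(\eta)+\int_t^Tq(\tilde\eta_\sigma,u(\sigma))d\sigma+G\mathcal E\le W_2(\gamma_t)+C\delta m_* .
\end{equation}

\medskip
\emph{Step 4. The cost of this control.}

For $s\in[r_j,r_{j+1}]$, the definition of the $z_i$ gives
\begin{multline*}
\eta(s)-\bar\gamma_t(s)-\int_t^sS(s-\sigma)F(\tilde\eta_\sigma,u(\sigma))d\sigma\\
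=\big[\eta(s)-\bar\eta^j(s)\big]+\sum_{i<j}S(s-r_{i+1})z_i-\int_{r_j}^sS(s-\sigma)F(\tilde\eta_\sigma,u(\sigma))d\sigma .
\end{multline*}
By the definition of $x_j$ and by \eqref{speed}, the right side has norm at most $M\mathcal E+C\delta m_*$. By \eqref{freeze}, a bound of the same form holds when $\tilde\eta_\sigma$ is replaced by $\eta_\sigma$ on the left. Lemma \ref{control}(i), \eqref{freeze} and \eqref{budget} now yield
\begin{align*}
J(\gamma_t,u)&\le\phi(\eta)+\int_t^Tq(\tilde\eta_\sigma,u(\sigma))d\sigma+MC_0\mathcal E+C\delta m_*\\
&\le W_2(\gamma_t)-\mathcal E+C\delta\big(m(\gamma_t)+\mathcal E\big).
\end{align*}
For large $n$ we have $C\delta\le1$. Then Step 1 gives $W_1(\gamma_t)\le J(\gamma_t,u)\le W_2(\gamma_t)+C\delta m(\gamma_t)$. Let $n\to\infty$.
\end{proof}

We still owe the duality formula used in Step 2. It combines the classical chattering argument with the minimax theorem.

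\begin{lemma}\label{dual}
In the notation of Step 2, let $\mathcal K\subset E\times\R$ consist of the pairs
\[
\Big(\int_t^rS(r-\sigma)F(\gamma_{t,\sigma},u(\sigma))d\sigma,\ \int_t^rq(\gamma_{t,\sigma},u(\sigma))d\sigma\Big),
\]
where $u$ is a step control satisfying \eqref{speed}. Then for every $y\in E$,
\[
\inf_{(v,a)\in\mathcal K}\big[G|v-y|+a\big]=\max_{\xi\in B_G}\Big[\int_t^rh(\sigma,\xi)d\sigma-\la\xi,y\ra\Big].
\]
\end{lemma}

\begin{proof}
The closure of $\mathcal K$ is convex. Indeed, take two such controls and $\alpha\in[0,1]$, and divide $[t,r]$ into $n$ equal intervals. On each of them use the first control for the fraction $\alpha$ of the time and the second for the rest. The new control satisfies \eqref{speed}. The integrands are piecewise continuous, so as $n\to\infty$ its pair tends to the convex combination of the two given pairs.

Next, for each $\xi\in B_G$,
\begin{equation}\label{support}
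\inf_{(v,a)\in\mathcal K}\big[\la\xi,v\ra+a\big]=\int_t^rh(\sigma,\xi)d\sigma .
\end{equation}
The inequality $\ge$ is clear. For the converse, recall that $C([t,r];E\times\R)$ is separable. So there are $u_1,u_2,\ldots\in U$ whose curves $\sigma\mapsto(F,q)(\gamma_{t,\sigma},u_i)$ are dense among the curves of all $u\in U$. For $i\ge0$ let
\[
h_i(\sigma)=\la\xi,S(r-\sigma)F(\gamma_{t,\sigma},u_i)\ra+q(\gamma_{t,\sigma},u_i).
\]
Then $\min_{0\le i\le j}h_i$ decreases to $h(\cdot,\xi)$ as $j\to\infty$. Fix $j$. On each interval of a partition of $[t,r]$, use a value $u_i$ with $0\le i\le j$ that minimizes $h_i$ at the left endpoint. At that endpoint \eqref{better} holds with $p=S(r-\sigma)^*\xi$, so $|F|\le c_Rm_0$ there. By uniform continuity, the control satisfies \eqref{speed} when the mesh is small. Its value of $\la\xi,v\ra+a$ tends to $\int_t^r\min_{i\le j}h_i\,d\sigma$ as the mesh tends to zero. Letting $j\to\infty$ proves \eqref{support}.

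Finally we use the minimax theorem \cite{Si}: the maximum over a compact convex set and the infimum over a convex set commute for a function that is continuous and affine in each variable. Apply it to $\la\xi,v-y\ra+a$ on $B_G\times\overline{\mathcal K}$. The maximum over $\xi$ is $G|v-y|+a$, and the infimum over $(v,a)$ is given by \eqref{support}.
\end{proof}

When the data depend only on the current state, no path-dependent test functionals are needed.

\begin{theorem}\label{markov}
Suppose that $F$, $q$ and $\phi$ depend on $\gamma_t$ only through $(t,\gamma_t(t))$, so that $V(\gamma_t)=v(t,\gamma_t(t))$. Define test functions and viscosity solutions on $[0,T]\times E$ by Definitions \ref{test} and \ref{visc}, with $[t,r]\times E$ in place of $\Lambda(\gamma_t,r)$. Then Theorem \ref{comparison} holds with $1+|x|$ in place of $m$, and $v$ is the unique viscosity solution with linear growth.
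\end{theorem}

\begin{proof}
Evaluating $V$ on constant paths shows that $v$ is continuous and has linear growth. A test function of $(s,\eta_s(s))$ is a test functional, so $v$ is a viscosity solution by Theorem \ref{exist}.

For comparison, replace $\Upsilon$ by $b$ throughout. In Lemma \ref{bp}, an extension of a point $(s_i,y_i)$ is now any point $(s,y)$ with $s_i\le s\le r$. Inequality \eqref{cauchy} becomes $|y_l-S(s_l-s_{i+1})y_{i+1}|\le C2^{-i}$. As the times $s_l$ converge and $S$ is strongly continuous, $(y_l)$ is a Cauchy sequence. So Lemmas \ref{bp} and \ref{reach} remain valid.

The functionals of Steps 1 and 2 now depend only on $(s,\eta_s(s))$. Their estimates are unchanged, because $\rho$ dominates $M$ times the distance between the current states; Lemma \ref{ham} is applied to $\gamma_{t,s}$ translated by a constant vector. In Step 2, Lemma \ref{reach} produces a point $(r,y')$. We take for $\eta_r$ the extension
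\[
\eta_r(\sigma)=\bar\gamma_t(\sigma)+\frac{\sigma-t}{\delta}\big(y'-\bar\gamma_t(r)\big),\qquad t\le\sigma\le r .
\]
Then $\|\bar\eta_r-\bar\gamma_t\|_0\le M|y'-\bar\gamma_t(r)|\le\rho$. Hence \eqref{psi} holds at $\eta_r$, and \eqref{cell} follows. Steps 3 and 4 apply as they stand.
\end{proof}

\section{The standard definitions: Nonuniqueness theorem}

In this section $E$ is a Hilbert space, except in Remark \ref{ell1}. We consider
\begin{equation}\label{hjm}
\partial_tw+\la Ax,Dw\ra+H(t,x,Dw)=0\quad\text{on }(0,T)\times E,\qquad w(T,\cdot)=0 .
\end{equation}
In the definition of \cite{CL4,LY,FGS}, the inequalities are imposed at local maxima of $w-\varphi-g$ and at local minima of $w+\varphi+g$. There $\varphi$ and $g$ are differentiable, $D\varphi$ takes values in $D(A^*)$, and $g$ is radial in $x$, so that $Dg\in\R x$. The further conditions on $\varphi$ and $g$ do not matter below. We call this the standard definition, with $B$-continuity or weak continuity of $w$ replaced by continuity.

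\begin{theorem}\label{nonunique}
Let $A$ be any unbounded generator of a $C_0$ semigroup on a Hilbert space $E$. There is a bounded Lipschitz function $\psi\in C^1(E)$ such that
\begin{equation}\label{miss}
D\psi(x)\notin D(A^*)+\R x\qquad\text{for every }x\in E .
\end{equation}
Consequently, for every $H$ and every $c\ne0$, the function $w(t,x)=c(T-t)\psi(x)$ is a viscosity solution of \eqref{hjm} according to the standard definition.
\end{theorem}

Smooth functions without critical points abound in Hilbert spaces \cite{AC}. Here the gradient has to avoid a dense subspace together with the radial direction. We achieve this with an operator that has continuous spectrum.

\begin{proof}
The last assertion follows from \eqref{miss}. At an extremum of $w\mp(\varphi+g)$ with $t<T$ we would have $D\psi(x)\in D(A^*)+\R x$. So there are no such extrema, and both inequalities hold vacuously.

\medskip
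\emph{Step 1. A model function.}

Let $\nu$ be the probability measure $\frac{15}{16}(1-s^2)^2ds$ on $[-1,1]$, and let $Y=L^2(\nu)$. For $y\in Y$ put
\[
P(y)=\int\Big(\frac12s\,y(s)^2+y(s)\Big)\nu(ds),\qquad \rho(y)=\big(64+|y|_Y^2\big)^{1/2},\qquad\psi_0=\frac{P}{\rho}.
\]
Then $\psi_0$ is smooth, $\psi_0(0)=0$, $|P|/\rho^2\le9/16$, and
\[
D\psi_0(y)=\frac{sy+1}{\rho}-\frac{P\,y}{\rho^3},\qquad|D\psi_0|_Y\le2 .
\]
Write $\|p\|_{C^1}=\max(\sup|p|,\sup|p'|)$. We claim that
\begin{equation}\label{model}
D\psi_0(y)\ne p+\lambda y\qquad\text{whenever }y\in Y,\quad\|p\|_{C^1}\le\tfrac1{16},\quad|\lambda|\le\tfrac1{64}.
\end{equation}
Equality would mean that, with $\mu=P/\rho^2+\lambda\rho$,
\[
(s-\mu)y(s)=\rho\,p(s)-1\qquad\text{for a.e. }s .
\]
Suppose that $|\mu|<1$. Since $y\in L^2(\nu)$, the right side must vanish at $s=\mu$, and so $\rho\ge16$. The mean value theorem then gives $|y(s)|\le\rho/16$ a.e. Thus $\rho\le8+|y|_Y\le8+\rho/16$, which is impossible.

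Suppose that $|\mu|\ge1$. Then $|s-\mu|\ge1-|s|$, and $\int(1-|s|)^{-2}\nu(ds)<9$. Hence $|y|_Y\le3(1+\rho/16)$, and $\rho\le8+|y|_Y$ gives $\rho<16$. But then $|\mu|\le\frac9{16}+\frac14<1$. This proves \eqref{model}.

\medskip
\emph{Step 2. Copies of $Y$ at high frequencies.}

Let $(\pi_n)_{n\ge0}$ be an orthonormal basis of $Y$ consisting of polynomials. For $j\ge1$ and $n\ge0$ put $\eps_{j,n}=4^{-j}2^{-n-1}/\|\pi_n\|_{C^1}$. The self-adjoint operator $|A^*|=(AA^*)^{1/2}$ has domain $D(A^*)$ and is unbounded. So there are pairwise disjoint bounded intervals $I_{j,n}\subset[1/\eps_{j,n},\infty)$ whose spectral projections are nonzero. Choose a unit vector $e_{j,n}$ in the range of each projection. These vectors are orthonormal, and
\[
|\la p,e_{j,n}\ra|\le\eps_{j,n}|A^*p|\qquad\text{for }p\in D(A^*).
\]
Define isometries $J_j:Y\to E$ by $J_j\pi_n=e_{j,n}$. Their ranges are mutually orthogonal. For $p\in D(A^*)$, the series $J_j^*p=\sum_n\la p,e_{j,n}\ra\pi_n$ converges in $C^1$, and $\|J_j^*p\|_{C^1}\le4^{-j}|A^*p|$.

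\medskip
\emph{Step 3. Summation.}

Let
\[
\psi_1(x)=\sum_{j\ge1}8^{-j}\psi_0(4^jJ_j^*x).
\]
The series of gradients $\sum_j2^{-j}J_jD\psi_0(4^jJ_j^*x)$ converges uniformly, so $\psi_1$ is $C^1$ and Lipschitz. Suppose that $D\psi_1(x)=p+\lambda x$ with $p\in D(A^*)$ and $\lambda\in\R$. Put $y_j=4^jJ_j^*x$ and apply $2^jJ_j^*$ to both sides. We obtain
\[
D\psi_0(y_j)=2^jJ_j^*p+2^{-j}\lambda y_j ,
\]
which contradicts \eqref{model} for large $j$. So $\psi_1$ satisfies \eqref{miss}, and so does $\psi=\arctan\psi_1$.
\end{proof}

Since only first derivatives of the test functions were used, the same $w$ also satisfies the viscosity inequalities for the second order equations of \cite{FGS}.

\begin{remark}\label{ell1}
Let $E=\ell^1$, with unit vectors $e_n$, and let $A=0$. Let $U$ be the unit ball, $F=u$ and $q=0$, so that $\HH(p)=-|p|_{\ell^\infty}$.

(i) \emph{Fr\'echet differentiable test functions do not give uniqueness.} This is the familiar roughness of $\ell^1$. Let $\psi(x)=\sum_n(-1)^n|x_n|$. For all $x$ and $\tau>0$, the second difference $\psi(x+\tau e_n)+\psi(x-\tau e_n)-2\psi(x)$ tends to $2\tau$ along even $n$ and to $-2\tau$ along odd $n$. So no Fr\'echet differentiable function touches $\psi$ from either side. With such test functions, $(T-t)\psi(x)$ would be a solution with terminal value $0$, besides the zero solution.

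(ii) \emph{Without the limit in Definition \ref{visc}, the value function need not be a supersolution.} Take the terminal cost $-N$, where $N(x)=\sum_n(x_n^2+4^{-n})^{1/2}$. The function $N$ is $1$-Lipschitz, and $N(x+\tau e_n)\to N(x)+\tau$ as $n\to\infty$. Hence $v(t,x)=-N(x)-(T-t)$. Now $N$ is convex and has a weak$^*$ continuous Gateaux gradient, so $\varphi=-v$ is a test function. The function $v+\varphi$ is minimal everywhere, but $DN(0)=0$ gives $\LL^-\varphi(t,0)=-1$.
\end{remark}

\end{document}
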